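\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\kB}{\mathcal B}
\newcommand{\kS}{\mathcal S}
\newcommand{\kH}{\mathcal H}
\newcommand{\kI}{\mathcal I}
\newcommand{\kO}{\mathcal O}
\newcommand{\kQ}{\mathcal Q}
\newcommand{\kR}{\mathcal R}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gB}{\mathfrak B}
\newcommand{\bn}{\mathbf n}

\title[Matrix Calogero--Moser systems]{Matrix Calogero--Moser systems for arbitrary hyperplane arrangements and their isospectral deformations}
\author{Claude}
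\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to any finite configuration of vectors a matrix Calogero--Moser operator, whose Baker--Akhiezer function is given by a product formula. We deduce that every arrangement of non--isotropic affine hyperplanes is contained in the singular locus of an irreducible Schr\"odinger operator which is algebraically integrable and whose wave equation satisfies Huygens' principle. We determine the quantum integrals with scalar eigenvalues and the spectral module, and obtain isospectral deformations with arbitrarily many parameters. Finally, we construct elliptic matrix Calogero--Moser systems of particles with arbitrary masses, on which the KdV hierarchy acts by non--trivial Lax flows.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let us start in dimension one. For any positive integer $m$, the operator $\partial_x^2-m(m+1)x^{-2}$ has the following well--known properties.
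\begin{itemize}
\item It belongs to a commutative algebra of differential operators isomorphic to $\CC[k^2,k^{2m+1}]$.
\item The wave equation with the same potential satisfies Huygens' principle in every sufficiently large odd space dimension.
\item It has an $m$--parameter family of isospectral deformations, produced by the KdV hierarchy \cite{AMM}.
\end{itemize}

In several variables, the first two properties hold for the Calogero--Moser operators of Coxeter groups with integer multiplicities \cite{CV,BV}. More generally, they hold for the \emph{locus configurations} of Chalykh, Feigin and Veselov \cite{CFV}. These are the solutions of a strongly overdetermined system of equations, and they are scarce. Apart from the planar family of Berest and Lutsenko \cite{BL}, the known irreducible examples in dimension at least two are the Coxeter arrangements and three series of their deformations \cite{CFV,CV2}; see \cite{BC} for a recent account. In each of them, all hyperplanes pass through one point.

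Operators with matrix potentials were studied by Chalykh, Goncharenko and Veselov \cite{CGV}, and further examples were obtained from Cherednik algebras by Feigin, Vasilev and Vrabec \cite{FVV}. Here too, in dimension at least three, all examples known to us come from root systems.

The third property is harder to find in several variables. Burban and Zheglov \cite{BZ} classified the Cohen--Macaulay modules of rank one over the algebra of quasi--invariants of an arbitrary planar arrangement. Only very special arrangements among these carry a scalar Calogero--Moser system. They also constructed an isospectral deformation of the simplest such system. However, the deformed operators involve evaluations and integrations, so they are no longer differential operators.

We show that for matrix potentials, none of the three properties needs a root system. A matrix Schr\"odinger operator $\Delta-U$ is called \emph{irreducible} if the values of $U$ generate the full matrix algebra. This excludes direct sums and triangular extensions of scalar operators. Our main results are the following.

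\medskip
\noindent
\textsl{1.~The Calogero--Moser operator of a frame}. To any vectors $v_1,\dots,v_N$ spanning a vector space we attach an operator $\sum_i\partial_{v_i}^2-U$. Its potential has second order poles along all hyperplanes spanned by these vectors. Each entry of its Baker--Akhiezer function is an explicit product; see Theorem \ref{T:product} and Corollary \ref{C:phi}.

\medskip
\noindent
\textsl{2.~Every arrangement occurs}. Equip $\CC^n$ with the standard bilinear form. A hyperplane with normal vector $\alpha$ is \emph{non--isotropic} if $(\alpha,\alpha)\ne0$.

\begin{theorem}\label{T:main}
Let $n\ge2$ and let $\kH$ be any finite set of non--isotropic affine hyperplanes in $\CC^n$. Then there exists an irreducible operator
$$
L=\Delta-U,\qquad U(y)=\sum_a\frac{2(\alpha_a,\alpha_a)P_a}{\bigl((\alpha_a,y)+c_a\bigr)^2},
$$
where the $P_a$ are projectors of rank one and the polar hyperplanes are distinct and include those of $\kH$, such that the following results are true.
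\begin{enumerate}
\item $L$ is algebraically integrable. Namely, let $A$ be the algebra of polynomials $h(k)$ such that $\partial_{\alpha_a}h=0$ on the hyperplane $(\alpha_a,k)=0$ for all $a$. Then there is an embedding $h\mapsto L_h$ of $A$ into the algebra of matrix differential operators, with $L_h=h(\partial)+{}$lower order terms and $L_{(k,k)}=L$.
\item The hyperbolic system $\partial_\tau^2-\sum_{j=1}^D\partial_{y_j}^2+U(y_1,\dots,y_n)$ satisfies Huygens' principle for every odd $D\ge2n+5$.
\end{enumerate}
If all hyperplanes of $\kH$ pass through the origin, one can take all $c_a=0$ and any odd $D\ge2n+3$. If they are moreover real, one can take $U$ real and symmetric.
\end{theorem}

\noindent
The bound on $D$ does not depend on the number of hyperplanes. For four or more lines through the origin of $\CC^2$, no additional lines are needed; see Corollary \ref{C:planar}.

\medskip
\noindent
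\textsl{3.~Isospectral deformations}. The prescribed hyperplanes can be translated independently of each other, while the algebra $A$ stays fixed and the spectral module varies. This gives isospectral families of \emph{differential} operators with arbitrarily many essential parameters; see Theorem \ref{T:integrals} and Theorem \ref{T:isospectral}.

\medskip
\noindent
\textsl{4.~Arbitrary masses and KdV flows}. For particles with arbitrary masses, each carrying its own elliptic finite--gap potential, we construct an integrable matrix Schr\"odinger operator and determine its joint spectrum. The KdV hierarchy of each particle acts on it by Lax equations; see Theorem \ref{T:elliptic}. Thus, in any number of variables there are irreducible Schr\"odinger operators with arbitrarily many isospectral Lax flows.

\medskip
Isospectral flows of commuting matrix partial differential operators were constructed earlier from Baker--Akhiezer modules on abelian varieties and their subvarieties \cite{Nakayashiki,Mironov,CMN}. What is new in the last result is that the commutative algebra contains an irreducible operator of the form $\Delta-U$. We make no claim about the classification of scalar or matrix locus configurations.

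Several ideas are borrowed. For the arrangement of type $A$ with equal masses, our product is the one occurring in Eynard's form \cite{Eynard} of Morozov's formula for unitary correlators. The coefficients of $U$ resemble the residues of the Gauss--Manin connections of \cite{SV}. The passage from a Baker--Akhiezer function to quantum integrals follows \cite{CV,CFV,CGV}, and the passage to Huygens' principle follows \cite{BV,CFV}. Degenerate metrics are used for affine arrangements as in the isotropic projectivisation of \cite{CFV}. The matrices of Section \ref{S:elliptic} are versions with masses of Krichever's Lax pair \cite{Krichever}, quantized as in \cite{SS}.

\smallskip
\noindent
\textit{List of notations}. The derivative in the direction of a vector $v$ is $\partial_v$. A frame consists of $N$ vectors in a space $V$ of dimension $d$. The Schr\"odinger operator lives on a subspace $V_0\subseteq V$ of dimension $n$, and its coefficients are matrices of size $r$. We put $R=\CC[V_0]$.

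\section{The Calogero--Moser operator of a frame}

\subsection{The product formula}
Let $V$ be a complex vector space of dimension $d$. A \emph{frame} is a sequence of non--zero vectors $v_1,\dots,v_N$ spanning $V$. We use the following notation.
\begin{itemize}
\item $\kB$ is the set of subsets $I\subseteq\{1,\dots,N\}$ such that $(v_i)_{i\in I}$ is a basis. For $x\in V$ we write $x=\sum_{i\in I}x^I_iv_i$.
\item $\kS$ is the set of subsets $S$ of size $d-1$ such that $(v_i)_{i\in S}$ is linearly independent. For $S\in\kS$, we choose a non--zero linear form $\alpha_S$ vanishing on these vectors.
\item $E=\CC^{\kB}$, with the basis $(e_I)_{I\in\kB}$ and the standard bilinear form.
\end{itemize}

\begin{definition}
For $S\in\kS$, let $e_S=\sum_j\alpha_S(v_j)e_{S\cup\{j\}}\in E$, where the sum is taken over all $j$ with $\alpha_S(v_j)\neq0$. The \emph{Calogero--Moser operator} of the frame is
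\begin{equation}\label{E:L}
L=\Delta-U(x),\qquad \Delta=\sum_{j=1}^N\partial_{v_j}^2,\qquad U(x)=\sum_{S\in\kS}\frac{2\,e_Se_S^{\top}}{\alpha_S(x)^2}.
\end{equation}
It does not depend on the scaling of the forms $\alpha_S$.
\end{definition}

\begin{theorem}\label{T:product}
Let $\kappa\in\CC^N$ and $k=\sum_j\kappa_jv_j$. Define a rational function $g$ on $V$ with values in $E$ by
$$
g_I(x)=\prod_{i\in I}\Bigl(\kappa_i-\frac1{x_i^I}\Bigr).
$$
Then we have $(L+2\partial_k)g=0$.
\end{theorem}

\begin{proof}
Fix $I\in\kB$. Write $x_i=x_i^I$ and $v_j=\sum_{i\in I}a_{ij}v_i$. If $a_{ij}\ne0$, then $I(i,j):=(I\setminus\{i\})\cup\{j\}$ belongs to $\kB$. Taking $\alpha_{I\setminus\{i\}}=x_i$, we get
$$
(Ug)_I=\sum_{j=1}^N\;\sum_{i:\,a_{ij}\ne0}\frac{2a_{ij}}{x_i^2}\,g_{I(i,j)}.
$$
Hence, it is sufficient to prove for each $j$ that
\begin{equation}\label{E:key}
\bigl(\partial_{v_j}^2+2\kappa_j\partial_{v_j}\bigr)g_I=\sum_{i:\,a_{ij}\ne0}\frac{2a_{ij}}{x_i^2}\,g_{I(i,j)}.
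\end{equation}
For $j\in I$, this is the identity $(\partial_x^2+2\kappa\partial_x)(\kappa-x^{-1})=2x^{-2}(\kappa-x^{-1})$.

Let $j\notin I$. For generic $x$, consider the following rational function of $t$:
$$
\frac2{t^2}\Bigl(\kappa_j-\frac1t\Bigr)g_I(x-tv_j)=\frac2{t^2}\Bigl(\kappa_j-\frac1t\Bigr)\prod_{i\in I}\Bigl(\kappa_i-\frac1{x_i-ta_{ij}}\Bigr).
$$
It is $O(t^{-2})$ at infinity. Its residue at $t=0$ is the negative of the left hand side of (\ref{E:key}). Its other poles are simple and lie at the points $t=x_i/a_{ij}$. For such $t$, the equality
$$
x=tv_j+\sum_{l\in I\setminus\{i\}}(x_l-ta_{lj})v_l
$$
is the expansion of $x$ in the basis $I(i,j)$. Therefore, the residue is $2t^{-2}a_{ij}^{-1}g_{I(i,j)}=2a_{ij}x_i^{-2}g_{I(i,j)}$. Since the sum of all residues is zero, we obtain (\ref{E:key}).
\end{proof}

\noindent
For $x,k\in V$, let $\phi(x,k)$ be the matrix with entries
\begin{equation}\label{E:phi}
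\phi_{IJ}(x,k)=(-1)^{|I\setminus J|}\prod_{i\in I\cap J}\Bigl(1-\frac1{x_i^Ik_i^J}\Bigr)\prod_{i\in I\setminus J}\frac1{x_i^I}\prod_{j\in J\setminus I}\frac1{k_j^J},\qquad I,J\in\kB.
\end{equation}
Let $\kR\subseteq\operatorname{End}(E)$ be the unital algebra generated by the matrices $e_Se_S^\top$.

\begin{corollary}\label{C:phi}
The following results are true, where all derivatives act on $x$.
\begin{enumerate}
\item We have $(L+2\partial_k)\phi=0$ and $\phi(x,k)^\top=\phi(k,x)$.
\item We have $\phi=\sum_{\nu=0}^d\phi_\nu$, where $\phi_\nu$ is homogeneous of degree $-\nu$ both in $x$ and in $k$. Putting $\phi_{d+1}=0$, we have
\begin{equation}\label{E:recursion}
\phi_0=1,\qquad\phi_1=-\sum_{S\in\kS}\frac{e_Se_S^\top}{\alpha_S(x)\alpha_S(k)},\qquad 2\partial_k\phi_{\nu+1}=-L\phi_\nu.
\end{equation}
\item All $\phi_\nu$ take values in $\kR$.
\end{enumerate}
\end{corollary}

\begin{proof}
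In Theorem \ref{T:product}, take $\kappa_j=k_j^J$ for $j\in J$ and $\kappa_j=0$ otherwise. Then $g/\prod_{j\in J}k_j^J$ is the $J$--th column of $\phi$. This proves the differential equation. The symmetry, the decomposition and the formulae for $\phi_0,\phi_1$ are read off from (\ref{E:phi}), using $|I\setminus J|=|J\setminus I|$. The recursion follows by comparing degrees in $k$.

Suppose that $\phi_\nu$ takes values in $\kR$, and let $\lambda$ be a linear form vanishing on $\kR$. By (\ref{E:recursion}), the function $t\mapsto\lambda\bigl(\phi_{\nu+1}(x+tk,k)\bigr)$ is constant. It tends to zero as $t\to\infty$, so it vanishes. Now (3) follows by induction.
\end{proof}

\begin{example}\label{Ex:masses}
Let $V=\CC^N/\CC(1,\dots,1)$, and let $v_i$ be the class of $m_i^{-1/2}$ times the $i$--th unit vector. Denote by $\mathbf e_i$ the basis vector of $E$ indexed by the complement of $i$. Then
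$$
L=\sum_i\frac{\partial_i^2}{m_i}-\sum_{i<j}\frac{2\,w_{ij}w_{ij}^\top}{(x_i-x_j)^2},\qquad w_{ij}=\frac{\mathbf e_i}{\sqrt{m_j}}-\frac{\mathbf e_j}{\sqrt{m_i}}.
$$
This is a system of $N$ particles with arbitrary masses $m_i$. If all $m_i=1$, it is the usual spin Calogero--Moser operator for the permutation representation.
\end{example}

\subsection{Admissible frames}
The tensor $q=\sum_jv_j\otimes v_j$ may be degenerate. Let $V_0$ be the image of $q\colon V^*\to V$ and $n=\dim V_0$. Then $q$ is the inverse of a non--degenerate symmetric form $(\,,)$ on $V_0$, and $\Delta$ is the corresponding Laplacian. For $\alpha\in V^*$, the squared length of $\alpha|_{V_0}$ is $(\alpha,\alpha)=\sum_j\alpha(v_j)^2$. In particular, $e_S^\top e_S=(\alpha_S,\alpha_S)$.

\begin{definition}
A frame is \emph{admissible} if $n\ge2$ and, for each $I\in\kB$, the restrictions to $V_0$ of the $d$ forms $x\mapsto x_i^I$ are non--isotropic and pairwise non--proportional. It is \emph{in general position} if any $d$ of its vectors form a basis.
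\end{definition}

Any real frame with $d\ge2$ is admissible, with $V_0=V$. Until the end of Section \ref{S:Huygens}, we fix an admissible frame.

Let $\Pi$ be the set of hyperplanes $V_0\cap\ker\alpha_S$ of $V_0$. For $H\in\Pi$, let $\kS_H$ be the set of those $S$ which give $H$. Choose a unit normal vector $\bn_H\in V_0$ and put $\alpha_H=(\bn_H,-)$. We scale the forms $\alpha_S$ in such a way that $\alpha_S|_{V_0}=\alpha_H$ for $S\in\kS_H$. Then $P_S:=e_Se_S^\top$ is a projector of rank one.

By admissibility, no basis contains two elements of $\kS_H$. Hence, the vectors $e_S$ with $S\in\kS_H$ have disjoint supports. We put
$$
P_H=\sum_{S\in\kS_H}P_S,\qquad X_H(x)=\sum_{S\in\kS_H}\alpha_S(x)P_S.
$$
Then $P_H$ is a projector, and $X_H(x)$ is invertible on its image whenever all $\alpha_S(x)\ne0$.

Let $E'\subseteq E$ be the span of all $e_S$. Put $E^\circ=E'/(E'\cap E'^\perp)$ and $r=\dim E^\circ$. This is an $\kR$--module, on which each $P_S$ still has rank one. By Corollary \ref{C:phi}, both $U$ and $\phi$ act on $E^\circ$.

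\begin{definition}
For $s\in V$ and $y,k\in V_0$ we put
$$
L_s=\Delta-U(s+y),\qquad\Psi_s(y,k)=\phi(s+y,k)\,e^{(k,y)},
$$
where all matrices act on $E^\circ$. We call $\Psi_s$ the \emph{Baker--Akhiezer function} of $L_s$.
\end{definition}

\noindent
By Corollary \ref{C:phi}, we have $L_s\Psi_s=(k,k)\Psi_s$.

\begin{lemma}\label{L:irreducible}
Assume that the frame is in general position and that the affine hyperplanes $\alpha_S(s+y)=0$ of $V_0$ are pairwise distinct. Then $L_s$ is irreducible.
\end{lemma}

\begin{proof}
The functions $\alpha_S(s+y)^{-2}$ are linearly independent, so the values of the potential span the same space as the $P_S$. Let $F\subseteq E^\circ$ be a non--zero subspace stable under all $P_S$. The form on $E^\circ$ is non--degenerate and the $e_S$ span $E^\circ$. Hence, $P_SF\ne0$ for some $S$, and $e_S\in F$. If $|S\cup S'|=d$, then the supports of $e_S$ and $e_{S'}$ have exactly one common element. Thus $e_{S'}^\top e_S\neq0$ and $e_{S'}\in F$. Any two subsets of size $d-1$ are connected by such steps, so $F=E^\circ$. It remains to apply Burnside's theorem.
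\end{proof}

\section{Spectral module and quantum integrals}

Let $\delta=\prod_{H\in\Pi}\alpha_H$. The algebra of quasi--invariants of $\Pi$ with multiplicity one is
$$
A=\bigl\{h\in R\;\big|\;\partial_{\bn_H}h=0\text{ on }H\text{ for all }H\in\Pi\bigr\}.
$$
It contains $(k,k)$ and $\delta^2R$, so it has the same field of fractions as $R$.

Let $f(k)$ be a row vector or a matrix with at most a simple pole along $H$. We write
$$
f(k'+t\bn_H)=c_{-1}(k')\,t^{-1}+c_0(k')+O(t),\qquad k'\in H,
$$
and consider the following conditions, depending on a point $x\in V$:
\begin{equation}\label{E:gluing}
c_{-1}=c_{-1}P_H,\qquad c_0P_H+c_{-1}X_H(x)=0.
\end{equation}

\begin{lemma}\label{L:gluing}
For $k\in V_0$, the matrix $\delta(k)\phi(x,k)$ is polynomial in $k$, and $\phi(x,-)$ satisfies (\ref{E:gluing}) for every $H\in\Pi$.
\end{lemma}

\begin{proof}
We may work in $E$. The $J$--th column of $\phi$ has the denominator $\prod_{j\in J}k_j^J$ as a function of $k$. On $V_0$, this product divides $\delta$ by admissibility. This proves the first claim.

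By Corollary \ref{C:phi}(1), as a function of $k\in V$ the matrix $\phi$ satisfies
$$
(\Delta+2\partial_x)\phi=\phi\,U(k),
$$
where the derivatives now act on $k$. Let $S\in\kS_H$, and let $\pi_S$ be the coordinate projector onto the span of all $e_J$ with $J\supset S$. Write $k=k'+t\bn_H$ with $k'\in\ker\alpha_S$. Up to derivatives in $k'$, we have $\Delta=\partial_t^2$ and $\partial_x=\alpha_S(x)\partial_t$. Moreover, $U(k)\pi_S=2t^{-2}P_S+O(1)$. Multiplying the equation by $\pi_S$ on the right and comparing the coefficients of $t^{-3}$ and $t^{-2}$, we get
$$
c_{-1}\pi_S=c_{-1}P_S,\qquad c_0P_S=-\alpha_S(x)\,c_{-1}\pi_S.
$$
Since $P_S=\pi_SP_S$, these identities involve only $\phi\pi_S$. By admissibility, $t\phi\pi_S$ is regular at a generic point of $H$. Hence, they can be restricted to $k'\in H$. The columns of $\phi$ whose index contains no $S\in\kS_H$ are regular there. Summing over $S\in\kS_H$, we obtain (\ref{E:gluing}).
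\end{proof}

\begin{definition}
A point $x\in V$ is \emph{regular} if all $\alpha_S(x)\ne0$. For such $x$, let $W_x$ be the space of row vectors $f\in\delta^{-1}R\otimes(E^\circ)^*$ satisfying (\ref{E:gluing}) for all $H\in\Pi$.
\end{definition}

\noindent
Clearly, $W_x$ is an $A$--module. It is a higher rank analogue of the modules $B(\vec\gamma)$ of \cite{BZ}.

\begin{lemma}\label{L:top}
The homogeneous component of highest degree of any non--zero $f\in W_x$ is a polynomial.
\end{lemma}

\begin{proof}
Let $f_m$ be this component, of degree $m$. Then $c_{-1}(f_m)$ is homogeneous of degree $m+1$, whereas all components of $c_0(f)$ have degree at most $m$. Hence, (\ref{E:gluing}) gives $c_{-1}(f_m)X_H(x)=0$ and $c_{-1}(f_m)=c_{-1}(f_m)P_H$. It follows that $c_{-1}(f_m)=0$ for every $H$, so $f_m$ has no poles.
\end{proof}

Let $\gD=\CC[[y_1,\dots,y_n]][\partial_1,\dots,\partial_n]$. As in \cite{BZ}, the \emph{spectral module} of a commutative algebra of $r\times r$ matrices over $\gD$ is the right module of rows $\gD^r/(y_1,\dots,y_n)\gD^r\cong\CC[\partial]^r$.

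\begin{theorem}\label{T:integrals}
For any $s\in V$, the following results are true.
\begin{enumerate}
\item Let $h\in R$. A matrix differential operator $L_{s,h}$ with $L_{s,h}\Psi_s=h(k)\Psi_s$ exists if and only if $h\in A$. It is unique, has rational coefficients, and equals $h(\partial)$ up to terms of lower order.
\item The map $h\mapsto L_{s,h}$ is an injective algebra homomorphism, sending $(k,k)$ to $L_s$.
\item If $s$ is regular, then the spectral module of its image is isomorphic to $W_s$.
\item Assume moreover that the form $(\,,)$ is non--degenerate on every intersection of hyperplanes of $\Pi$. (This holds if $n=2$ or if $\Pi$ is real.) Then $W_s$ is a maximal Cohen--Macaulay $A$--module of rank $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $X_H(s+y)=X_H(s)+\alpha_H(y)P_H$. Hence, a function $f$ satisfies (\ref{E:gluing}) at the point $s+y$ if and only if $fe^{(k,y)}$ satisfies (\ref{E:gluing}) at the point $s$. The latter conditions do not depend on $y$. By Lemma \ref{L:gluing} they hold for $\Psi_s$, so they hold for all its derivatives in $y$. Therefore, whenever $s+y$ is regular, we get a map
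\begin{equation}\label{E:iso}
\CC[\partial]^r\longrightarrow W_{s+y},\qquad G\mapsto e^{-(k,y)}(G\Psi_s)(y,k).
\end{equation}
Since $\phi_0=1$, the highest component of the image of $G$ is the principal symbol of $G$. Thus (\ref{E:iso}) is injective. By Lemma \ref{L:top} and induction on the degree, it is surjective.

Let $h\in A$. The rows of $h(k)\phi(s+y,k)$ belong to $W_{s+y}$. Their preimages under (\ref{E:iso}) form the required operator $L_{s,h}$. They are found by successive subtraction of highest components, so they depend rationally on $y$ and have the stated leading term. Uniqueness follows from the injectivity of (\ref{E:iso}), and it implies (2).

Conversely, suppose that $L_{s,h}$ exists. Then both $\phi$ and $h\phi$ satisfy (\ref{E:gluing}) at a generic point $x=s+y$. This gives $(\partial_{\bn_H}h)\,c_{-1}(\phi)=0$ on $H$. By (\ref{E:recursion}), we have $c_{-1}(\phi_1)=-\sum_{S\in\kS_H}P_S/\alpha_S(x)\neq0$. Hence, $c_{-1}(\phi)\ne0$ and $h\in A$.

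For $y=0$, the map (\ref{E:iso}) is $A$--linear, since $GL_{s,h}\Psi_s=hG\Psi_s$. This proves (3).

Under the assumption of (4), $A$ is finitely generated and $R$ is finite over $A$; see Lemma \ref{L:finite}. Let $A_0\subseteq A$ be a graded Noether normalization. Then $R$ is free over $A_0$. By (\ref{E:iso}), the associated graded module of $W_s$ is $R^r$. Lifting a homogeneous basis, we see that $W_s$ is free of finite rank over $A_0$. Its rank over $A$ is $r$, because $\delta^2R^r\subseteq W_s\subseteq\delta^{-1}R^r$.
\end{proof}

\section{Huygens' principle}\label{S:Huygens}

Identify $V_0$ with $\CC^n$ by an orthonormal basis. Let $D\ge n$ be odd, and let $\Box=\partial_\tau^2-\sum_{j=1}^D\partial_{y_j}^2$. We consider the operator $\Box+U(s+y)$, where $y=(y_1,\dots,y_n)$, on the complement of its poles in $\RR^{1+D}$. It satisfies \emph{Huygens' principle} if, near each point, the forward fundamental solution with source at this point is supported on the light cone.

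Recall the Riesz distributions $Z_\nu$, $\nu=0,1,2,\dots$, which are suitably normalized powers $(\tau^2-\sum_jy_j^2)^{\nu-(D+1)/2}$ supported in the solid forward cone \cite{Riesz,BV}. Here $Z_0$ is the delta function, and for $\nu\ge1$ we have
$$
\Box Z_\nu=Z_{\nu-1},\qquad\partial_{y_j}Z_{\nu+1}=-\frac{y_j}{2\nu}Z_\nu.
$$
For $\nu\le(D-1)/2$, the support of $Z_\nu$ lies on the light cone.

\begin{theorem}\label{T:Huygens}
The forward fundamental solution of $\Box+U(s+y)$, with source at a point whose first $n$ space coordinates are $\eta$, is
\begin{equation}\label{E:fundamental}
\sum_{\nu=0}^d2^\nu\nu!\;\phi_\nu(s+y,s+\eta)\,Z_{\nu+1},
\end{equation}
where the $Z_\nu$ are centred at the source. In particular, Huygens' principle holds for every odd $D\ge2d+3$.
\end{theorem}

\begin{proof}
Put $x=s+y$ and $\xi=s+\eta$, so that $x-\xi=y-\eta\in V_0$. The function $\phi_\nu(x,\xi)$ is homogeneous of degree $-\nu$ in $x\in V$. By Euler's identity and (\ref{E:recursion}), for $\nu\ge1$ we have
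$$
\nu\phi_\nu+\sum_{j=1}^n(y_j-\eta_j)\partial_{y_j}\phi_\nu=-\partial_\xi\phi_\nu=\tfrac12L\phi_{\nu-1},
$$
where all derivatives act on the first argument. It follows that
$$
(\Box+U)(\phi_\nu Z_{\nu+1})=\frac1{2\nu}(L\phi_{\nu-1})Z_\nu-(L\phi_\nu)Z_{\nu+1}.
$$
For $\nu=0$ we get $Z_0-(L\phi_0)Z_1$ instead. Since $L\phi_d=0$, the image of (\ref{E:fundamental}) under $\Box+U$ telescopes to $Z_0$. If $d+1\le(D-1)/2$, then all terms of (\ref{E:fundamental}) are supported on the light cone.
\end{proof}

\section{Frames with prescribed hyperplanes}

\subsection{Existence}
We use Rado's theorem \cite{Rado} in the following form. Given finitely many subspaces, one can choose linearly independent vectors, one from each of them, provided that for every $m$ any $m$ of the subspaces span a space of dimension at least $m$.

\begin{proposition}\label{P:frames}
Let $V=\CC^n\oplus\CC^e$, where $n\ge2$ and $e\ge0$. Let $\beta_1,\dots,\beta_b$ be pairwise non--proportional linear forms on $V$, whose restrictions to $\CC^n$ are non--isotropic. Then there is an admissible frame in general position such that $V_0=\CC^n$ with its standard form, and each $\beta_a$ is proportional to some $\alpha_S$. If $e=0$ and the $\beta_a$ are real, the frame can be chosen real.
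\end{proposition}

\begin{proof}
Let $d=n+e$. Consider the list of subspaces $F_1,\dots,F_N$ in which each $\ker\beta_a$ occurs $d-1$ times and $V$ occurs $d(d+1)$ times. Choose generic vectors $w_i\in F_i$. They have the following three properties, each of which is an open condition.

\smallskip
\noindent
\emph{Any $d$ of the vectors form a basis}. Indeed, each $F_i$ has dimension at least $d-1$, and any $d$ members of the list span $V$. So Rado's theorem applies.

\smallskip
\noindent
\emph{For $|S|=d-1$, the form $\det\bigl((w_i)_{i\in S},-\bigr)$ is non--isotropic on $\CC^n$}. This holds by assumption if all $F_i$ with $i\in S$ are equal to the same $\ker\beta_a$. Otherwise, take a generic hyperplane $F\subset V$. The subspaces $F\cap F_i$, $i\in S$, have dimension at least $d-2$. Together they span $F$: either one of the $F_i$ is $V$, or $d\ge3$ and two of them cut out different hyperplanes of $F$. By Rado's theorem, the $w_i$ with $i\in S$ can be chosen to span $F$, whose equation is non--isotropic. Hence, the property holds for a generic choice.

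\smallskip
\noindent
\emph{Two coordinate forms of a basis are not proportional on $\CC^n$}. Otherwise, a non--zero linear form would vanish on $\CC^n$ and on the other $d-2$ vectors of this basis. But each $F_i$ maps onto $V/\CC^n$, so any $d-2\ge e$ of the generic vectors $w_i$ span $V/\CC^n$.

\smallskip
It remains to rescale the vectors. Let $q_0$ be the sum of the tensor squares of the unit vectors of $\CC^n$. Split the indices with $F_i=V$ into two groups of size $d(d+1)/2$. For each group, the tensors $w_i\otimes w_i$ form a basis of $\operatorname{Sym}^2V$. Therefore, the equation
\begin{equation}\label{E:weights}
\sum_i\lambda_i\,w_i\otimes w_i=q_0
\end{equation}
has a solution with any prescribed value of any single $\lambda_i$. So its generic solution has all $\lambda_i\ne0$, and $v_i=\sqrt{\lambda_i}\,w_i$ is the required frame.

In the real case, choose the $w_i$ real, with the first group close to the positive roots of type $A_d$. The squares of these roots form a basis of $\operatorname{Sym}^2V$, and their sum is a positive multiple of $q_0$. Take all other $\lambda_i$ small and positive. Then the $\lambda_i$ of the first group, determined by (\ref{E:weights}), are positive as well.
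\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write the hyperplanes of $\kH$ as $(\gamma_a,y)=t_a$. Apply Proposition \ref{P:frames} with $e=1$ and $\beta_a(y,s)=(\gamma_a,y)-t_as$, and take $L=L_s$ for $s=1$. Distinct linear hyperplanes $\ker\alpha_S$ meet the affine hyperplane $s=1$ in distinct hyperplanes. By Lemma \ref{L:irreducible}, $L$ is irreducible. Statements (1) and (2) follow from Theorem \ref{T:integrals} and Theorem \ref{T:Huygens} with $d=n+1$.

If all $t_a=0$, take $e=0$ instead, so that $d=n$. For a real frame, $E^\circ=E'$ is the complexification of a Euclidean space, on which the $P_S$ are orthogonal projectors.
\end{proof}

\begin{corollary}\label{C:planar}
Let $\Pi$ be any set of at least four non--isotropic lines through the origin of $\CC^2$. Then there is an operator as in Theorem \ref{T:main} whose set of polar lines is exactly $\Pi$. Its algebra $A$ is the algebra of planar quasi--invariants of $\Pi$ with all multiplicities equal to one, and Huygens' principle holds for every odd $D\ge7$.
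\end{corollary}

\begin{proof}
Choose a non--zero vector $w_i$ on each line. Any three of the $w_i\otimes w_i$ form a basis of $\operatorname{Sym}^2\CC^2$. As above, (\ref{E:weights}) has a solution with all $\lambda_i\ne0$. The resulting frame is admissible and in general position.
\end{proof}

\begin{example}
Let $p_1,p_2,p_3$ be the vertices of a triangle without right angles, and let $p_4=0$ be its orthocentre. Put $w_i=(p_i,1)$, and let $\sum_i\lambda_iw_i=0$ be a non--trivial linear relation. The products $(p_i,p_j)$ for distinct $i,j\le3$ have a common value $c$. Hence, the tensor $\sum_i\lambda_ip_i\otimes p_i$ maps $p_j$ to $\lambda_j(|p_j|^2-c)p_j\ne0$ for each $j\le3$. It is therefore a non--zero scalar, and (\ref{E:weights}) holds after rescaling the $\lambda_i$. We obtain an irreducible Huygens system, whose poles are the three sides and the three altitudes of the triangle.
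\end{example}

\subsection{Isospectral deformations}
Call two operators \emph{equivalent} if they differ by a complex Euclidean motion and conjugation by a constant matrix.

\begin{theorem}\label{T:isospectral}
Let $\gamma_1,\dots,\gamma_b$ be non--isotropic vectors spanning $\CC^n$, where $n\ge2$. Then there is a family of matrix Schr\"odinger operators $L_s$, $s\in\CC^b$, with the following properties.
\begin{enumerate}
\item $L_s$ has poles along the hyperplanes $(\gamma_a,y)=s_a$. It is irreducible for $s$ outside a finite union of proper subspaces.
\item The quantum integrals $L_{s,h}$ form an algebra isomorphic to a fixed algebra of quasi--invariants $A$, with $L_s$ corresponding to $(k,k)$.
\item Each equivalence class in the family is contained in finitely many orbits of the translation action $s_a\mapsto s_a+(\gamma_a,y)$ of $\CC^n$. So the family has $b-n$ essential parameters.
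\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{P:frames} with $e=b$ and $\beta_a(y,s)=(\gamma_a,y)-s_a$. For $S\ne S'$, the corresponding polar hyperplanes coincide only if $S,S'$ belong to the same set $\kS_H$ and $\alpha_S(s)=\alpha_{S'}(s)$. This is a non--trivial linear condition on $s$. Even then the poles do not cancel, since $P_SP_{S'}=0$. So (1) follows from Lemma \ref{L:irreducible}, and (2) from Theorem \ref{T:integrals}.

The linear part of an equivalence permutes the finite spanning set of vectors $\pm\bn_H$. Hence, there are only finitely many possibilities for it. Consequently, $L_s$ determines the polar arrangement of an equivalent $L_{s'}$ up to translation and a finite ambiguity. This arrangement determines $s'$ up to a finite ambiguity, which proves (3).
\end{proof}

\section{Elliptic systems with arbitrary masses and KdV flows}\label{S:elliptic}

\subsection{Statement of the result}
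Let $\Lambda\subset\CC$ be a lattice, with Weierstrass functions $\sigma,\zeta,\wp$. Fix $z\notin\Lambda$ and put
$$
\Phi(t)=\frac{\sigma(t+z)}{\sigma(t)\sigma(z)}e^{-\zeta(z)t}=\frac1t-\frac{\wp(z)}2t+O(t^2).
$$
We have $\Phi(t+\omega)=\chi(\omega)\Phi(t)$ for a character $\chi$ of $\Lambda$, called the \emph{multiplier} of $\Phi$. We identify the group of characters of $\Lambda$ modulo those of the form $e^{c\omega}$ with $\CC/\Lambda$, so that the class of $\chi$ is $z$. No non--zero entire function has the multiplier $\chi$.

Consider $n+1$ particles with coordinates $x_0,\dots,x_n$ and non--zero masses $m_i$, such that $M=\sum_im_i\ne0$. To the $i$--th particle we attach a non--empty finite set $\kI_i$ and an operator
\begin{equation}\label{E:u}
\ell_i=\partial_y^2-u_i(y),\qquad u_i(y)=2\sum_{p\in\kI_i}\wp(y+a_p).
\end{equation}
The points $a_p$, $p\in\kI_i$, are assumed to be distinct modulo $\Lambda$ and to satisfy the locus equations
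\begin{equation}\label{E:locus}
\sum_{p'\in\kI_i\setminus\{p\}}\wp'(a_p-a_{p'})=0\quad\text{for all }p\in\kI_i.
\end{equation}
The simplest choice is $u_i=2\wp$. We need the following one--dimensional facts \cite{AMM,Krichever,GUW}.
\begin{itemize}
\item The centralizer $\gB_i$ of $\ell_i$ is the coordinate ring of an affine hyperelliptic curve $\Gamma_i$. The coefficients of its elements are differential polynomials in $u_i$.
\item For a smooth point $\xi\in\Gamma_i$, the joint eigenspace of $\gB_i$ is spanned by one meromorphic function $\psi_i(y,\xi)$. The class $z_i(\xi)\in\CC/\Lambda$ of the multiplier of $t\mapsto\psi_i(-t,\xi)$ is a non--constant function of $\xi$.
\item The KdV flows preserve $\Gamma_i$ and $z_i$, and all elements of $\gB_i$ satisfy the same Lax equations as $\ell_i$.
\item The KdV orbit of $g(g+1)\wp$ has dimension $g$. Its generic member has the form (\ref{E:u}), (\ref{E:locus}), with $g(g+1)/2$ poles.
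\end{itemize}

Let $\kI$ be the disjoint union of the $\kI_i$. For $p\in\kI_i$ we put $i(p)=i$, $m_p=m_i$ and $q_p=x_i+a_p$. Let
$$
T=\sum_i\partial_i,\qquad\nabla_i=\partial_i-\frac{m_i}MT,\qquad\Delta=\sum_i\frac{\nabla_i^2}{m_i}=\sum_i\frac{\partial_i^2}{m_i}-\frac{T^2}M.
$$
The $\nabla_i$ are tangent to the $n$--dimensional space $X=\{\sum_im_ix_i=0\}$, and $\Delta$ is the Laplacian of $X$ for the metric $\sum_im_i\,dx_i^2$. We define operators $L=\Delta-U$ and $K$ on $X$, of size $|\kI|$, by the following formulae, where $p\ne p'$:
\begin{align*}
U_{pp}&=-\frac{\wp(z)}{m_p}+\sum_{p'\ne p}\frac{2\wp(q_p-q_{p'})}{m_{p'}},&U_{pp'}&=\frac{2\Phi'(q_p-q_{p'})}{m_p},\\
K_{pp}&=-\frac M{m_p}\nabla_{i(p)},&K_{pp'}&=\frac M{m_p}\Phi(q_p-q_{p'}).
\end{align*}

\begin{theorem}\label{T:elliptic}
The following results are true.
\begin{enumerate}
\item There is a homomorphism from the commutative algebra $\gB=\gB_0\otimes\dots\otimes\gB_n\otimes\CC[\Theta]$ to the algebra of matrix differential operators on $X$. It sends $\Theta$ to $K$ and $\sum_i\ell_i/m_i-\Theta^2/M$ to $L$.
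\item Assume that the curves $\Gamma_i$ are smooth. Then all non--zero joint eigenspaces of $\gB$ on germs of holomorphic vector functions are one--dimensional. They are parametrized by the $n$--dimensional variety
$$
Y=\Bigl\{(\xi_0,\dots,\xi_n)\in\Gamma_0\times\dots\times\Gamma_n\;\Big|\;\sum_iz_i(\xi_i)=z\Bigr\}.
$$
\item Let one of the potentials $u_i$ evolve in a time $\tau$ by an equation $\partial_\tau\ell_i=[G,\ell_i]$ of the KdV hierarchy. As long as its poles stay distinct, there is a matrix differential operator $\widehat G$ on $X$ such that
$$
\partial_\tau L=[\widehat G,L].
$$
The same equation holds for the image of every element of $\gB$.
\end{enumerate}
\end{theorem}

\noindent
If all $u_i=2\wp$, this is an elliptic version of Example \ref{Ex:masses}.

\subsection{Proof of Theorem \ref{T:elliptic}}
As in the proof of Theorem \ref{T:product}, we use an auxiliary variable $t$. Fix a generic point of $X$. For a vector $f=(f_p)$ of holomorphic germs on $\CC^{n+1}$ at this point, put
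$$
F(x,t)=\sum_{p\in\kI}f_p(x)\,\Phi(t-q_p).
$$
These are exactly the functions which have the multiplier $\chi$ in $t$, at most simple poles at $t\in q_p+\Lambda$, and no other poles. We recover $f_p$ as the residue of $F$ at $t=q_p$. In the situation of (3), all germs also depend on $\tau$.

Let $\kQ$ be the space of those $F$ for which
\begin{equation}\label{E:Q}
\partial_{i(p)}\bigl((t-q_p)F\bigr)\big|_{t=q_p}=0\quad\text{for all }p\in\kI.
\end{equation}
Explicitly, this condition reads $\partial_{i(p)}f_p=\sum_{p'\ne p}\Phi(q_p-q_{p'})f_{p'}$, that is,
\begin{equation}\label{E:CK}
Tf=Kf.
\end{equation}
The vector field $T$ is transversal to $X$. By the Cauchy--Kovalevskaya theorem, the map $F\mapsto f|_X$ is a \emph{bijection} from $\kQ$ to the space of all germs of vector functions on $X$.

Let $\gB_i$ act on functions of $(x,t)$ by the substitution $y=x_i-t$, $\partial_y=\partial_i$. Let $\Theta$ act as $\partial_t+T$. All these operators commute.

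\begin{lemma}\label{L:preserve}
The space $\kQ$ is preserved by $\gB$. In the situation of (3), it is also preserved by $\partial_\tau-G$.
\end{lemma}

\begin{proof}
The operator $\Theta$ commutes with $t-q_p$ and with all $\partial_i$, so it preserves $\kQ$. Let $B$ be an element of $\gB_i$, or the operator $\partial_\tau-G$. Its coefficients are elliptic in $t$. Hence, $BF$ has the multiplier $\chi$, and it remains to examine its poles.

Let $p\notin\kI_i$. Then $B$ is regular at $t=q_p$ and commutes with $t-q_p$ and $\partial_{i(p)}$. So the pole remains simple, and (\ref{E:Q}) is preserved.

Let $p\in\kI_i$. We use $w=q_p-t$ as a coordinate in place of $x_i$. Let $\kO$ be the ring of germs in the other coordinates. The conditions at $q_p$ say that the Laurent series of $F$ belongs to
$$
Q=\kO w^{-1}+w\,\kO[[w]].
$$
By (\ref{E:locus}), we have $u_i=2w^{-2}+b+O(w^2)$ for some $b\in\kO$. Thus $\ell_iw^j=(j+1)(j-2)w^{j-2}+\dots$, and
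\begin{equation}\label{E:local}
\ell_i\sum_{j\ge-1}c_jw^j=-2c_0w^{-2}-(2c_1+bc_{-1})w^{-1}-bc_0+O(w).
\end{equation}
It follows that $\ell_iF\in Q$ implies $F\in Q$, for any Laurent series $F$. Hence, the $\kO$--module $Q'=\bigcup_m\ker\ell_i^m$ is contained in $Q$.

Next, we solve equations $\ell_iF=F'$ with $F'\in Q$ term by term. The only possible obstruction is the constant term, and it vanishes by (\ref{E:local}). So $\ker\ell_i$ contains series with leading terms $w^{-1}$ and $w^2$. Similarly, if $F'\in Q$ has the leading term $w^j$, there is a solution whose leading term is a non--zero constant times $w^{j+2}$. Thus $Q'$ contains series with each of the leading terms $w^{-1},w,w^2,w^3,\dots$. Hence, $Q$ is the $w$--adic closure of $Q'$.

The operator $B$ commutes with $\ell_i$, so it preserves $Q'$. Being continuous, it preserves $Q$.
\end{proof}

Let $B$ be one of the operators of Lemma \ref{L:preserve}. The residues of $BF$ are obtained from $f$ by a matrix differential operator. We eliminate the derivatives along $T$ by means of (\ref{E:CK}) and restrict to $X$. So, under the bijection $F\mapsto f|_X$, the action of $B$ on $\kQ$ becomes a matrix differential operator $\widehat B$ on $X$. A differential operator is determined by its action on germs. Hence, $B\mapsto\widehat B$ respects sums and products.

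Taking residues commutes with $\partial_i$ and $\partial_\tau$, and it annihilates $\partial_tF$. In particular, $\widehat\Theta=K$. The expansion of $\Phi$ gives
$$
\operatorname*{res}_{t=q_p}\;\Bigl(\sum_{p'\in\kI}\frac{2\wp(t-q_{p'})}{m_{p'}}\Bigr)F=(Uf)_p.
$$
Therefore, $\sum_i\ell_i/m_i-\Theta^2/M$ is sent to $\Delta-U$. This proves (1).

The operator $\partial_\tau-G$ commutes with $\gB$. It is sent to $\partial_\tau-\widehat G$, where $\widehat G$ contains no derivatives in $\tau$. This proves (3).

Finally, let $F\in\kQ$ be a joint eigenfunction, with the eigenvalues $\xi_i\in\Gamma_i$ for $\gB_i$ and $c$ for $\Theta$. For fixed generic $t$, it is a multiple of $\prod_i\psi_i(x_i-t,\xi_i)$. The equation $\Theta F=cF$ then shows that $F$ is a constant multiple of
$$
e^{ct}\prod_{i=0}^n\psi_i(x_i-t,\xi_i).
$$
Conversely, this function has at most simple poles and satisfies (\ref{E:Q}). Indeed, (\ref{E:local}) also applies to $\ell_i$ shifted by a constant, so all eigenfunctions of $\ell_i$ lie in $Q$. Hence, the function belongs to $\kQ$ if and only if its multiplier is $\chi$. This holds for some $c$ if and only if $\sum_iz_i(\xi_i)=z$, and then $c$ is unique. This proves (2). \qed

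\begin{corollary}
For all $n\ge2$ and $g\ge1$, there is a family of irreducible Schr\"odinger operators in $n$ variables, of size $n+g(g+1)/2$, which is swept out by isospectral Lax flows and has $g-1$ parameters modulo translations.
\end{corollary}

\begin{proof}
Take $2z\notin\Lambda$ and $u_1=\dots=u_n=2\wp$. Let $u_0$ run through the generic members of the KdV orbit of $g(g+1)\wp$. The polar divisor of $U$ determines the poles of $u_0$ up to a common shift. This gives the number of parameters.

It remains to prove irreducibility. Since $U$ depends only on the differences $x_i-x_j$, we may consider its values on $\CC^{n+1}$. Under a shift by $(\omega_i)\in\Lambda^{n+1}$, its block $\kI_i\times\kI_j$ is multiplied by $\chi(\omega_i-\omega_j)$. As $\chi^2\ne1$, these characters are non--trivial and pairwise distinct for the ordered pairs $i\ne j$. Hence, the linear span of the values of $U$ contains the values of each off--diagonal block. The entries of such a block have distinct poles, so they are linearly independent. Thus the span contains all matrix units with $i(p)\ne i(p')$, and these generate the full matrix algebra.
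\end{proof}

\section{Appendix: finiteness of the algebra of quasi--invariants}

\noindent
The following fact was used in Theorem \ref{T:integrals}. For $n=2$ it is contained in \cite{BZ}.

\begin{lemma}\label{L:finite}
Assume that the form on $V_0$ is non--degenerate on every intersection of hyperplanes of $\Pi$. Then $A$ is finitely generated and $R$ is finite over $A$.
\end{lemma}

\begin{proof}
It is sufficient to find for each $k\ne0$ a homogeneous $h\in A$ of positive degree with $h(k)\ne0$. Indeed, finitely many such elements then have the origin as their only common zero, and $R$ is finite over the algebra they generate.

We use induction on $\dim V_0$. Let $Z$ be the intersection of all $H\in\Pi$ containing $k$, so that $V_0=Z\oplus Z^\perp$. These hyperplanes cut out an arrangement in $Z^\perp$, with an algebra of quasi--invariants $A'$. By induction, $\CC[Z^\perp]$ is finite over $A'$.

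For $H\not\ni k$, write $\alpha_H=\beta+\gamma$ with $\beta\in Z^*$ and $\gamma\in(Z^\perp)^*$. Choose a monic homogeneous polynomial $f\in A'[t]$ with $f(-\gamma)=0$. Then $h_H=f(\beta)$ belongs to $\CC[Z]\otimes A'$ and is divisible by $\alpha_H$. Moreover, $h_H(k)=\alpha_H(k)^{\deg f}\ne0$. Choose $l\in Z^*$ with $l(k)\neq0$. Then $h=l\prod_{H\not\ni k}h_H^2$ has the required properties.
\end{proof}

\end{document}
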